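\documentclass[12pt]{article}
\usepackage{amssymb}
\usepackage{amsfonts}
\usepackage{amsmath}

\begin{document}

\title{Coulomb potential in $D$ dimensions with minimal length:
the exact order of the energy levels}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the Coulomb potential in $D\geq3$ dimensions with the minimal length
algebra of parameters $\beta$ and $\beta'$, without expanding in these
parameters. For $0\leq\beta'\leq2\beta$ and every value of the coupling, we
prove that the levels of each shell decrease strictly with the angular
momentum and all lie above the Bohr level. In three dimensions this statement
fails as soon as $\beta'>2\beta$. For each level we also obtain the exact
energy and an elementary momentum space eigenfunction at infinitely many values
of the coupling.
\end{abstract}

\section{Introduction}

Several approaches to quantum gravity suggest that distances cannot be resolved
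below a fundamental scale \cite{gross,garay}. Kempf and collaborators
\cite{kempf1,kempf2} built such a scale into quantum mechanics by means of the
commutation relations
\begin{equation}
[X_i,P_j]=i\hbar\left[(1+\beta P^2)\delta_{ij}+\beta'P_iP_j\right],
\qquad[P_i,P_j]=0, \label{alg}
\end{equation}
where $\beta,\beta'\geq0$ are not both zero. The Coulomb problem is a natural
test of this algebra, because it is singular at short distances and has an
accidental degeneracy.

In one dimension the problem has been treated by operator methods
\cite{fityo,pedram}, by path integrals \cite{nouicer}, for a general
deformation function \cite{samar}, and recently through a truncated fourth
order equation \cite{zarr}. The three dimensional case, which was left open in
\cite{nouicer}, is harder: the distance $|X|=(\sum_iX_i^2)^{1/2}$ is a nonlocal
operator. The available treatments are perturbative
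\cite{brau,benczik,stetsko}, are restricted to $s$ waves and replace $|X|$ by a
first order differential operator \cite{akhoury,bouaziz}, or are semiclassical
\cite{ivetic}. They disagree even on the sign of the level shift. The closest
work to ours is that of Benczik, Chang, Minic and Takeuchi \cite{benczik}. They
reduced the exact problem to a three term recurrence, for which they found no
closed solution, and solved it numerically for the lowest shells. They observed
that the shifts decrease with the angular momentum, except for three
dimensional $s$ states when $\beta'>2\beta$.

In this paper we prove this pattern for $\beta'\leq2\beta$, in all shells, in
all dimensions $D\geq3$, and for any size of the minimal length. If $E_{n,l}$
is the level with radial number $n=0,1,\dots$ and angular momentum $l$, we show
that
\begin{equation}
E_{n+1,l}>E_{n,l+1},\qquad
E_{n,l}>-\frac{m\alpha^2}{2\hbar^2N^2},\qquad N=n+l+\frac{D-1}{2}.
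\label{main}
\end{equation}
To our knowledge no such result was available for the untruncated Hamiltonian.
For ordinary Schr\"odinger operators, inequalities of the first type are due to
Grosse, Martin and Baumgartner \cite{gm,bgm}. We borrow their plan, which is to
remove the ground state and to estimate its logarithmic derivatives, but their
proof requires an ordinary differential equation. We work instead with the
extension of $|X|$ to a half strip \cite{cs,st}, and use conjugate functions as
trial functions, an idea of Hersch, Payne and Schiffer \cite{hps}.

In section 2 we reduce the algebra to partial waves. In section 3 we formulate
the bound state problem on the half strip. Section 4 contains two pointwise
estimates for the ground state. In section 5 we deduce Eq.~(\ref{main}),
examine the range $\beta'>2\beta$ and construct the exact solutions. Section 6
concludes.

\section{Quantum mechanics with minimal length in $D$ dimensions}

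Let us set
\begin{equation}
r_0=\hbar\sqrt{\beta+\beta'},\qquad\eta=\frac{\beta}{\beta+\beta'},\qquad
\nu=\frac{D-1}{2},\qquad k=l+\nu ,
\end{equation}
so that $k\geq\nu\geq1$. We parametrize the momentum by a unit vector
$\mathbf n$ and an angle $0<\theta<\pi/2$. With the measure
$d\theta\,d\mathbf n$, the symmetric realization of Eq.~(\ref{alg}) is
\begin{equation}
P_i=\frac{\hbar}{r_0}n_i\tan\theta,\qquad
X_i=ir_0\left[n_i\partial_\theta+w(\nabla_i-\nu n_i)\right],\qquad
w=\cot\theta+\eta\tan\theta ,
\end{equation}
where $\nabla_i$ is the gradient on the unit sphere. Since $n_i\nabla_i=0$ and
the spherical divergence of $\mathbf n$ is $2\nu$, the operator
$\sum_iX_i^2/r_0^2$ acts in the partial wave $l$ as
\begin{equation}
A=-\partial_\theta^2+W,\qquad W=w^2\left[k(k-1)+\nu\varepsilon\right],\qquad
\varepsilon=1+w'/w^2 . \label{W}
\end{equation}
A prime on a function denotes $d/d\theta$. Explicitly,
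$w^2\varepsilon=3\eta-1+\eta(1+\eta)\tan^2\theta$ and
\begin{equation}
W=\frac{k(k-1)}{\sin^2\theta}+\frac{a(a-1)}{\cos^2\theta}
-(1-\eta)^2[k(k-1)+\nu],
\end{equation}
where $a\geq1$ solves $a(a-1)=\eta^2k(k-1)+\nu\eta(1+\eta)$. We take the
Friedrichs extension of $A$. Its orthonormal eigenfunctions $\varphi_j$ and
eigenvalues $\rho_j^2>0$ are those used in \cite{chang,benczik},
\begin{align}
\varphi_j&\propto\sin^k\theta\cos^a\theta\,P_j^{(k-1/2,\,a-1/2)}(z),
\qquad z=\cos2\theta,\nonumber\\
\rho_j^2&=(2j+k+a)^2-(1-\eta)^2[k(k-1)+\nu].
\end{align}
Then $|X|=r_0R$, with $R=\sqrt A$ defined by $R\varphi_j=\rho_j\varphi_j$. We
note that $a>\eta k$, because $a(a-1)\geq\eta k(\eta k-1)$, strictly so if
$\eta>0$.

The condition $\beta'\leq2\beta$ means $1/3\leq\eta\leq1$. We collect here its
consequences for $\varepsilon$. Put
\begin{equation}
\lambda=\frac{1-\eta}{2\eta}\in[0,1],\qquad
x=\frac{2\eta\tan^2\theta}{1+\eta\tan^2\theta}\in(0,2),
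\end{equation}
and let a dot denote $w^{-1}d/d\theta$. Then $\dot w=(\varepsilon-1)w$,
$\dot x=x(2-x)(1+\lambda x)$ and
\begin{equation}
\varepsilon=x(1-\lambda+\lambda x),\qquad
\dot\varepsilon=2\varepsilon-\varepsilon^2+M,\qquad
M=\lambda x^2(1+\lambda x)(2-x)+\lambda x\varepsilon . \label{eps}
\end{equation}
We have $dM/dx=\lambda x(2-x)(3-\lambda+4\lambda x)$. Also
$\lambda x^2\leq\varepsilon$, which gives $M\leq\varepsilon(2+2x-x^2)$. Hence
\begin{equation}
\varepsilon>0,\qquad\dot\varepsilon\geq0,\qquad0\leq M\leq3\varepsilon,\qquad
\dot M\geq0 . \label{signs}
\end{equation}
From Eq.~(\ref{eps}) we also get
\begin{equation}
(\log w)''=w^2(1+M),\qquad
\ddot\varepsilon=2(1-\varepsilon)\dot\varepsilon+\dot M . \label{second}
\end{equation}
The mean of the potentials $W$ of the waves $l$ and $l+1$ will be denoted by
\begin{equation}
\overline W=W+kw^2=w^2Z,\qquad Z=k^2+\nu\varepsilon .
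\end{equation}

\section{Bound states in momentum space}

With $\alpha>0$, the Coulomb Hamiltonian in the partial wave $l$ is
\begin{equation}
H=\frac{P^2}{2m}-\frac{\alpha}{|X|}
=\frac{\hbar^2}{2mr_0^2}\left(\tan^2\theta-gR^{-1}\right),\qquad
g=\frac{2m\alpha r_0}{\hbar^2}. \label{H}
\end{equation}
It is self-adjoint, with essential spectrum $[0,\infty)$, since $R^{-1}$ is
compact. We write $E=-\hbar^2\kappa^2/2mr_0^2$ with $\kappa>0$, and
$y=\kappa^2+\tan^2\theta$. Let $1/g_0\geq1/g_1\geq\dots$ be the eigenvalues of
the compact positive operator $y^{-1/2}R^{-1}y^{-1/2}$, and let
$y^{-1/2}\chi_n$ be its real orthonormal eigenfunctions:
\begin{equation}
R\chi_n=\frac{g_n}{y}\chi_n,\qquad
\int_0^{\pi/2}\chi_n\chi_{n'}\frac{d\theta}{y}=\delta_{nn'} .\label{sturm}
\end{equation}
We write $g_{n,l}(\kappa)$ when needed. Up to a constant factor, the fixed
energy amplitude is
\begin{equation}
(y-gR^{-1})^{-1}=\sum_{n=0}^\infty\frac{g_n}{g_n-g}\,
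|\chi_n/y\rangle\langle\chi_n/y| .
\end{equation}
By the Birman--Schwinger principle \cite{rs}, $E_{n,l}$ is determined by
$g_{n,l}(\kappa)=g$.

Now consider the half strip $\Omega=\{0<\theta<\pi/2,\ t>0\}$, with $\nabla$
and $\Delta$ acting on $(\theta,t)$. For functions of finite energy which
vanish on the two sides, put
\begin{equation}
\mathcal E_l[U]=\iint_\Omega\left(|\nabla U|^2+WU^2\right),\qquad
\mathcal N[U]=\int_0^{\pi/2}U(\theta,0)^2\frac{d\theta}{y}.
\end{equation}
Expanding in the $\varphi_j$ shows that the minimum of $\mathcal E_l$ for a
given boundary value $\chi$ is $\langle\chi,R\chi\rangle$, attained at
$U=e^{-tR}\chi$. Therefore
\begin{equation}
\text{the $g_{n,l}$ are the min--max values of }\mathcal E_l[U]/\mathcal N[U].
\label{minmax}
\end{equation}
In particular $g_{n,l}(\kappa)$ is continuous, strictly increasing and at least
$\rho_0\kappa^2$. Compactly supported trial functions $U(\theta/\kappa,t/\kappa)$
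give $g_{n,l}=O(\kappa)$ as $\kappa\to0$. So every level $E_{n,l}$ exists for
every $g>0$.

We shall need some regularity. The function $1/y$ is rational in $z$ with no
pole on $[-1,1]$, and $z$ is tridiagonal in the basis $\varphi_j$. The matrix
of $1/y$ thus decays exponentially away from the diagonal. It is bounded on the
domain of each power of $R$ and depends continuously on $\kappa$ there.
Iterating Eq.~(\ref{sturm}), the coefficients of $\chi_n$ decrease faster than
any power of $j$. Hence $e^{-tR}\chi_n/\varphi_0$ is smooth in $(z,t)$ on
$[-1,1]\times[0,\infty)$.

Next, $e^{-tR}$ and $R^{-1}$ are positive superpositions of the operators
$e^{-\tau A}$. The kernel of $e^{-\tau A}$ is nonnegative, and by its
eigenfunction expansion it exceeds a positive multiple of
$\varphi_0(\theta)\varphi_0(\theta')$ for large $\tau$. So $g_0$ is simple and
we can take $\chi_0\geq c\varphi_0$. Here and below $c$ and $C$ are positive
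constants. We define
\begin{equation}
h=e^{-tR}\chi_0,\qquad u=\log h=\log\varphi_0+v,\qquad q=-u_t,\qquad
S=|\nabla u|^2 .
\end{equation}
The function $v$ is smooth in $(z,t)$ up to the boundary. As $t\to\infty$,
$v+\rho_0t$ tends to a constant together with all its derivatives. This holds
locally uniformly in $\kappa$, and $v$ and its derivatives are continuous in
$\kappa$. We have
\begin{equation}
\Delta u=W-S\ \text{ in }\Omega,\qquad q=g_0/y\ \text{ at }t=0,\qquad
0\leq\kappa^2q\leq g_0 . \label{u}
\end{equation}
The last bounds follow by applying $e^{-tR}$ to
$0\leq\kappa^2R\chi_0\leq g_0\chi_0$.

Finally, $v_\theta\leq0$. Indeed, let
$b=\varphi_0'/\varphi_0=k\cot\theta-a\tan\theta$. The function
$\omega=h_\theta-bh=hv_\theta$ satisfies
\[
(-\Delta+W-2b')\omega=0,\qquad
-\omega_t=\frac{g_0}{y}\omega-\frac{g_0y'}{y^2}h\ \text{ at }t=0 .
\]
Multiplying by the positive part $\omega_+$ and integrating, we find
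\[
\mathcal E_l[\omega_+]-2\iint b'\omega_+^2\leq g_0\mathcal N[\omega_+]
\leq\mathcal E_l[\omega_+].
\]
Since $b'<0$, this forces $\omega_+=0$. Consequently
\begin{equation}
u_\theta\leq b\leq k(\cot\theta-\eta\tan\theta)=kw(1-x). \label{mono}
\end{equation}

\section{Ground state estimates in the half strip}

Throughout this section $1/3\leq\eta\leq1$. Our first aim is the inequality
\begin{equation}
Q:=S-\overline W>0\qquad(0<\theta<\pi/2,\ t\geq0). \label{first}
\end{equation}
We prove two auxiliary inequalities, and then lower $\kappa$ from infinity and
show that $Q$ can never touch zero.

\medskip\noindent\emph{An inequality for the interior.} Define
\begin{equation}
\Sigma=(\log\overline W)''-\frac{2k^2w^4}{\overline W}
-2u_\theta\,(W/\overline W)' .
\end{equation}
Here $(W/\overline W)'=k\nu w\dot\varepsilon/Z^2\geq0$. From
$1-\varepsilon=(1-x)(1+\lambda x)$ and Eq.~(\ref{mono}) we have
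$u_\theta\leq kw(1-\varepsilon)_+$. Using Eq.~(\ref{second}) and
$Z''=\nu w^2[\ddot\varepsilon-(1-\varepsilon)\dot\varepsilon]$, we obtain
\begin{equation}
Z^2\Sigma/w^2\geq2MZ^2+\nu k^2I_1+\nu^2I_2,
\end{equation}
where
\begin{align*}
I_1&=2\varepsilon-|1-\varepsilon|\dot\varepsilon+\dot M,\\
I_2&=\varepsilon\left[2\varepsilon+(1-\varepsilon)\dot\varepsilon+\dot M\right]
-\dot\varepsilon^2
=\varepsilon^3-\varepsilon(3-\varepsilon)M-M^2+\varepsilon\dot M .
\end{align*}
The quantity $2\varepsilon-|1-\varepsilon|\varepsilon(2-\varepsilon)$ equals
$\varepsilon^2(3-\varepsilon)$ for $\varepsilon\leq1$, and is at least
$\varepsilon+1$ for $\varepsilon\geq1$. With Eq.~(\ref{signs}) this gives
\[
I_1\geq\min(\varepsilon^2,1)-(1+\varepsilon)M,\qquad
I_2\geq-\varepsilon(6-\varepsilon)M .
\]
Since $k^2\geq\nu$, we have
$Z^2\geq\nu k^2(1+2\varepsilon)+\nu^2\varepsilon^2$, and so
\begin{align*}
Z^2\Sigma/w^2&\geq\nu k^2\left[\min(\varepsilon^2,1)+(1+3\varepsilon)M\right]
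+\nu^2(3\varepsilon^2-6\varepsilon)M\\
&\geq\nu^2\left[\min(\varepsilon^2,1)+(1-3\varepsilon+3\varepsilon^2)M\right]
\geq\nu^2\left[\min(\varepsilon^2,1)+M/4\right].
\end{align*}
For $x\leq1$ we have $\varepsilon\geq(1-\lambda)x$ and $M\geq\lambda x^2$, while
$x\sim2\eta\theta^2$ as $\theta\to0$. Thus
\begin{equation}
\Sigma>0\ \text{ in }\Omega,\qquad\Sigma\geq c\theta^2\ \text{ for small }\theta .
\label{Sigma}
\end{equation}

\medskip\noindent\emph{An inequality for the boundary.} Let
$Y_0=\sqrt{\overline W}$ and $Y=Y_0y$, and introduce the variable $s$ by
$ds=kw^2d\theta/Y_0$. Then
$Y_{0,s}=(w/k)[(\varepsilon-1)Z+\nu\dot\varepsilon/2]$, and a second
differentiation gives
\[
\frac{2k^2}{Y_0}(Y_{0,ss}-Y_0)
=2MZ+\nu\left[\varepsilon^2(3-\varepsilon)-(1-\varepsilon)M+\dot M\right]
\geq\nu\left[\varepsilon^2(3-\varepsilon)+(1+3\varepsilon)M\right].
\]
The right side is nonnegative, because $\dot\varepsilon\geq0$ means
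$M\geq\varepsilon(\varepsilon-2)$. Moreover
$Y_0^2y_s=(2/k)Z^{3/2}(1+\eta\tan^2\theta)\sec^2\theta$ has a positive
derivative. Therefore
\begin{equation}
Y_{ss}-Y=y(Y_{0,ss}-Y_0)+(Y_0^2y_s)_s/Y_0>0 . \label{convex}
\end{equation}
In particular $Y$ is strictly convex in $s$. It tends to infinity at both ends,
so it has a single critical point, which is its minimum.

\medskip\noindent\emph{Continuation in $\kappa$.} From $b^2+b'=W-\rho_0^2$ we
find
\begin{equation}
Q=Q_\infty+2bv_\theta+v_\theta^2+v_t^2-\rho_0^2,\qquad
Q_\infty=(a-k\eta^2)\sec^2\theta+k(1-\eta)^2>0 .
\end{equation}
So $Q$ extends to the axis $\theta=0$ as a smooth even function of $\theta$,
and $Q\to Q_\infty$ as $t\to\infty$. Since $v_\theta\leq0$, we have
$Q\geq Q_\infty-\rho_0^2$ wherever $b\leq0$. Hence $Q>0$ for
$\theta\geq\theta_*$, with some $\theta_*<\pi/2$ independent of $\kappa$.

Let $\kappa\to\infty$. Then $\kappa^2/y\to1$ pointwise and boundedly. As
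$R^{-1}$ is compact, $g_0/\kappa^2\to\rho_0$ and $\chi_0/\kappa\to\varphi_0$ in
$L^2$. The function $G=h/(\kappa\varphi_0)$ solves
\[
G_{tt}+G_{\theta\theta}+2bG_\theta=\rho_0^2G,\qquad
-G_t=(g_0/y)G\ \text{ at }t=0 .
\]
Regard $\theta$ as the radius in $\mathbb R^{2k+1}=\mathbb R^{D+2l}$. Away from
$\theta=\pi/2$ this is a uniformly elliptic problem with smooth coefficients,
and $g_0/y\to\rho_0$ there with all derivatives. The local elliptic estimates
up to the boundary \cite{gt} give $G\to e^{-\rho_0t}$ in $C^2$ for
$\theta\leq\theta_*$, $t\leq1$. For $t\geq1$ the Jacobi series gives
$e^{\rho_0t}G\to1$ uniformly with its derivatives. Thus $Q\to Q_\infty$
uniformly for $\theta\leq\theta_*$, and Eq.~(\ref{first}) holds for large
$\kappa$.

The minimum of $Q$ over $0\leq\theta\leq\theta_*$, $0\leq t\leq\infty$ is
continuous in $\kappa$. If it were not always positive, there would be a
$\kappa$ for which $Q\geq0$ everywhere and $Q(\theta_1,t_1)=0$ at a point with
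$0\leq\theta_1<\theta_*$ and $0\leq t_1<\infty$. We exclude the possible
positions of this point in turn.

\medskip\noindent\emph{A zero with $t_1>0$.} In two dimensions, any function
with $S=|\nabla u|^2>0$ obeys
$\Delta\log S=2(\Delta u)^2/S+2\nabla u\cdot\nabla(\Delta u/S)$. For
$\Lambda=\log(S/\overline W)\geq0$ this identity and Eq.~(\ref{u}) give
\begin{equation}
\Delta\Lambda+\frac{2W}{S}\nabla u\cdot\nabla\Lambda
=-\Sigma+2Q\left[1-\frac{W^2}{S\overline W}
-\frac{u_\theta}{S}(W/\overline W)'\right]. \label{Lambda}
\end{equation}
If $\theta_1>0$, the left side is nonnegative at the zero and the right side is
$-\Sigma<0$, which is impossible.

If $\theta_1=0$, then along $t=t_1$ we have $Q=Q_2\theta^2+O(\theta^4)$ with
$Q_2\geq0$, and $Q_t=O(\theta^2)$. Also $\overline W\sim k^2/\theta^2$,
$W/S\to(k-1)/k$ and $u_\theta\sim k/\theta$. Multiplying Eq.~(\ref{Lambda}) by
$k^2/\theta^2$ and letting $\theta\to0$, we get
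\[
Q_{tt}+\left[12+8(k-1)-2(2k-1)\right]Q_2=-k^2\lim_{\theta\to0}\Sigma/\theta^2<0 .
\]
The bracket equals $4k+6$ and $Q_{tt}\geq0$ at a minimum, so this is again
impossible.

\medskip\noindent\emph{A zero with $t_1=0$.} At such a point $Q_\theta=0$ and
$Q_t\geq0$. We show that in fact $Q_t<0$. On $t=0$, Eq.~(\ref{u}) yields
\begin{equation}
Q=u_\theta^2-\frac{Y^2-g_0^2}{y^2},\qquad
Q_t=2q\left[kw^2+Q+u_{\theta\theta}+u_\theta y'/y\right]. \label{bdry}
\end{equation}
Along this line $u_\theta$ goes from $+\infty$ to $-\infty$, and since
$Q\geq0$ it can vanish only where $Y\leq g_0$. So $\{Y\leq g_0\}$ is a nonempty
interval. To its left $u_\theta>0>Y_s$, and to its right $u_\theta<0<Y_s$.
Consider $T=Y_s^2-Y^2+g_0^2$. It is nonnegative at the minimum of $Y$, and
$T_s=2Y_s(Y_{ss}-Y)$. By Eq.~(\ref{convex}), $T$ increases strictly as we move
away from that minimum.

Where $u_\theta\neq0$, we eliminate $u_{\theta\theta}$ by differentiating the
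first of Eqs.~(\ref{bdry}):
\begin{equation}
Q_t=2q\left[kw^2+Q+\frac{\overline WY'/Y+Q_\theta/2+Qy'/y}{u_\theta}\right].
\label{Qt}
\end{equation}
If $\theta_1>0$ and $u_\theta\neq0$ at the zero, then $Y>g_0$ and $T>0$ there,
and
\begin{equation}
Q_t=2qkw^2\left[1-\frac{|Y_s|}{\sqrt{Y^2-g_0^2}}\right]
=2qkw^2\left[1-\sqrt{1+\frac{T}{Y^2-g_0^2}}\,\right]<0 . \label{Qt2}
\end{equation}
If $\theta_1=0$, then $Q=O(\theta^2)$ and $Q_\theta=O(\theta)$ along $t=0$. So
Eq.~(\ref{Qt}) reduces to the expression in Eq.~(\ref{Qt2}) with an error
$O(\theta^2)$. Near $\theta=0$ we have $T\geq c$ and
$w^2/Y^2\to(k\kappa^2)^{-2}$, whence $Q_t(0,0)<0$.

It remains to treat $\theta_1>0$ with $u_\theta=0$. Then $Q=Q_\theta=0$ gives
$Y=g_0$ and $Y'=0$. So $\{Y\leq g_0\}$ is the single point $\theta_1$, and
$u_{\theta\theta}\leq0$ there. The condition $Q_{\theta\theta}\geq0$ and
Eq.~(\ref{convex}) give $u_{\theta\theta}^2\geq YY''/y^2>k^2w^4$. Hence
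$Q_t=2q(kw^2+u_{\theta\theta})<0$. This completes the proof of
Eq.~(\ref{first}).

\medskip\noindent\emph{The second estimate.} We continue $y$ analytically to
$\tilde y=\kappa^2+\tan^2(\theta+it)$, and define the vector field
$F=(\operatorname{Im}\tilde y,-\operatorname{Re}\tilde y)$. It satisfies the
Cauchy--Riemann equations. We claim that
\begin{equation}
\Phi:=F\cdot\nabla u=u_\theta\operatorname{Im}\tilde y
+q\operatorname{Re}\tilde y\leq g_0\quad\text{in }\Omega . \label{secondest}
\end{equation}
There is equality at $t=0$. Using
$\tan(\theta+it)=(\sin2\theta+i\sinh2t)/(\cosh2t+z)$, we have
\begin{equation}
\Phi=\kappa^2q+\frac{2u_\theta\sin2\theta\sinh2t-(\sinh^22t-\sin^22\theta)q}
{(\cosh2t+z)^2}. \label{Phi}
\end{equation}

Consider first the region $\cosh2t\geq4+z$. There
\[
\sinh2t-\frac{\sin^22\theta}{\sinh2t}\geq\cosh2t-\frac23\geq\frac{10}{3}+z .
\]
If $u_\theta\leq0$, the numerator in Eq.~(\ref{Phi}) is nonpositive. If
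$u_\theta>0$, Eqs.~(\ref{first}) and (\ref{mono}) give
$q^2>k^2w^2-u_\theta^2\geq4\eta k^2$, and so
\[
\frac{2u_\theta\sin2\theta}{q}\leq\frac{1-\eta+(1+\eta)z}{\sqrt\eta}
\leq\frac{2+4z_+}{\sqrt3}\leq\frac{10}{3}+z .
\]
The numerator is again nonpositive. Hence $\Phi\leq\kappa^2q\leq g_0$ in this
region.

Consider next points at a small distance $r$ from the corner $(\pi/2,0)$, where
$F$ has a double pole. Since $|\sec(\theta+it)|\leq\sec\theta$, we have
$\operatorname{Re}\tilde y\leq y(\theta)$. With $\delta=\pi/2-\theta$, we also
have $\operatorname{Im}\tilde y\geq c\,\delta t/r^4$, $u_\theta\leq-c/\delta$
and $|q-g_0/y|\leq Ct$. Therefore
\[
\Phi-g_0\leq u_\theta\operatorname{Im}\tilde y
+(q-g_0/y)\operatorname{Re}\tilde y\leq-c\,t/r^4+Ct/r^2\leq0 .
\]

In the remaining region we use the maximum principle. The Cauchy--Riemann
equations and Eq.~(\ref{u}) give
\begin{equation}
h^{-2}\operatorname{div}(h^2\nabla\Phi)=\operatorname{div}(WF)
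=\frac{\partial_\theta[W(\operatorname{Im}\tilde y)^2]}
{\operatorname{Im}\tilde y}, \label{divPhi}
\end{equation}
where $\operatorname{Im}\tilde y>0$ and
\[
\frac{W(\operatorname{Im}\tilde y)^2}{4\sinh^22t}
=k(k-1)\frac{[1+\eta+(1-\eta)z]^2}{(\cosh2t+z)^4}
+4\nu\frac{(3\eta-1)\sin^2\theta+(1-\eta)^2\sin^4\theta}{(\cosh2t+z)^4}.
\]
The second term increases with $\theta$. The first is nondecreasing in $\theta$
where $(1-\eta)(\cosh2t-z)\leq2(1+\eta)$, and so wherever $\cosh2t\leq4+z$.
Thus Eq.~(\ref{divPhi}) is nonnegative wherever $\Phi>g_0$. The function
$(\Phi-g_0)_+$ is Lipschitz, since $\Phi$ is smooth in $(z,t)$ away from the
corner. It vanishes at $t=0$, near the corner and for large $t$, while $h$
vanishes on the sides. Multiplying Eq.~(\ref{divPhi}) by $h^2(\Phi-g_0)_+$ and
integrating, we get $\iint h^2|\nabla(\Phi-g_0)_+|^2\leq0$. This proves
Eq.~(\ref{secondest}).

\section{Energy levels of the Coulomb potential with minimal length}

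We now compare the partial waves $l$ and $l+1$ at a fixed $\kappa$, still for
$1/3\leq\eta\leq1$. For real coefficients $c_1,\dots,c_{n+1}$, not all zero,
put
\begin{equation}
f=\frac1h\sum_{i=1}^{n+1}c_i\,e^{-tR}\chi_i,\qquad
\mathcal D=\iint_\Omega h^2|\nabla f|^2 .
\end{equation}
The function $f$ is smooth in $(z,t)$, has bounded derivatives, and satisfies
$\operatorname{div}(h^2\nabla f)=0$. At $t=0$ we have
$-f_t=\sum_ic_i(g_i-g_0)\chi_i/(y\chi_0)$. In what follows single integrals are
taken over $t=0$. By Eq.~(\ref{sturm}),
\begin{equation}
\mathcal D=\sum_ic_i^2(g_i-g_0)>0,\qquad
\int y\chi_0^2f_t^2=\sum_ic_i^2(g_i-g_0)^2\leq(g_{n+1}-g_0)\mathcal D .
\label{Dsum}
\end{equation}
Because $F$ satisfies the Cauchy--Riemann equations, we have the Rellich type
identity
\[
\operatorname{div}\left(h^2\left[|\nabla f|^2F-2(F\cdot\nabla f)\nabla f\right]
\right)=2h^2\Phi|\nabla f|^2 .
\]
We integrate it over $\Omega$ with a disc of radius $r$ around the corner
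removed. The sides and $t=\infty$ do not contribute, and the flux through the
small arc is $O(r^{2a-1})\to0$. By Eq.~(\ref{secondest}),
$\int y\chi_0^2(f_\theta^2-f_t^2)\leq2g_0\mathcal D$. With Eq.~(\ref{Dsum})
this becomes
\begin{equation}
\int y\chi_0^2f_\theta^2\leq(g_{n+1}+g_0)\mathcal D . \label{rellich}
\end{equation}

Let us introduce the conjugate function $V$ and the trial function $U$ by
\begin{equation}
V=-\int_0^\theta h^2f_t\,d\theta',\qquad U=V/h .
\end{equation}
This is a Moutard transformation, with $V_\theta=-h^2f_t$ and
$V_t=h^2f_\theta$. The symmetry of $R$ gives $V(\pi/2,t)=0$. Hence
$U=O(\sin^{k+1}\theta\cos^{a+1}\theta)$, with the corresponding bounds on its
gradient and exponential decay in $t$. So $U$ is admissible for
$\mathcal E_{l+1}$. Next,
\[
\mathcal D=\int fV_\theta=-\int f_\theta\chi_0U .
\]
The Schwarz inequality and Eq.~(\ref{rellich}) then give
\begin{equation}
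\mathcal D\leq(g_{n+1}+g_0)\,\mathcal N[U]. \label{dual}
\end{equation}
On the other hand, by Eq.~(\ref{u}),
\[
h^2|\nabla f|^2=h^{-2}|\nabla V|^2
=|\nabla U|^2+(2S-W)U^2+\operatorname{div}(U^2\nabla u).
\]
By Eq.~(\ref{first}), $2S-W>W+2kw^2$, which is exactly the potential
(\ref{W}) of the wave $l+1$. Integrating, we obtain
\begin{equation}
\mathcal D>\mathcal E_{l+1}[U]+g_0\,\mathcal N[U]. \label{moutard}
\end{equation}
Eqs.~(\ref{dual}) and (\ref{moutard}) show that $\mathcal N[U]>0$ and
$\mathcal E_{l+1}[U]<g_{n+1,l}\,\mathcal N[U]$ for all nonzero $U$ in a space
of dimension $n+1$. By Eq.~(\ref{minmax}),
\begin{equation}
g_{n,l+1}(\kappa)<g_{n+1,l}(\kappa)\qquad\text{for all }\kappa>0 . \label{gorder}
\end{equation}
Both sides increase with $\kappa$, so at a given $g$ the left side reaches $g$
at a larger $\kappa$. We have therefore proved, for $D\geq3$,
$0\leq\beta'\leq2\beta$ and every $\alpha>0$, that
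\begin{equation}
E_{n+1,l}>E_{n,l+1},\qquad n,l=0,1,2,\dots \label{order}
\end{equation}

Let us turn to the position of the shell. At a point of $t=0$ where
$u_\theta=0$, Eq.~(\ref{first}) reads $g_0/y>\sqrt{\overline W}>kw$. Applying
this to the wave $l+n$ and using Eq.~(\ref{gorder}), we get
$g_{n,l}\geq g_{0,l+n}>N\min_\theta(wy)$ with $N=n+l+\nu$. At the level
$E_{n,l}$ we thus have $-\kappa^2>\tan^2\theta-g/(Nw)$ for some $\theta$. Since
$r_0w=\hbar(1+\beta p^2)/p$, this means
\begin{equation}
E_{n,l}>\min_{p>0}\left[\frac{p^2}{2m}-\frac{\alpha p}{\hbar N(1+\beta p^2)}
\right]>-\frac{m\alpha^2}{2\hbar^2N^2}. \label{bound}
\end{equation}
The middle term is the lowest classical energy of the deformed problem at
angular momentum $\hbar N$. This establishes Eq.~(\ref{main}). In three
dimensions and spectroscopic notation it reads
\begin{equation}
E(Ns)>E(Np)>E(Nd)>\dots>E(N,\,l=N-1)>-\frac{m\alpha^2}{2\hbar^2N^2}.
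\label{chain}
\end{equation}
No two levels of a shell cross at any value of the minimal length. The first
order shifts of \cite{brau}, computed for $\beta'=2\beta$, obey these
inequalities. The negative $s$ wave shift found in \cite{akhoury}, with a
different definition of the distance, cannot occur for the Hamiltonian
(\ref{H}) when $\beta'\leq2\beta$.

The restriction on $\beta'$ cannot be removed from Eq.~(\ref{chain}). The
cutoff calculation of \cite{benczik} predicts a negative logarithmic shift for
$\beta'>2\beta$, and a trial function confirms the sign. Take $D=3$, $l=0$ and
$\eta<1/3$, so that $W=3\eta-1+O(\theta^2)$. The harmonic function
$U_0=\theta/[\theta^2+(t+\kappa)^2]$ satisfies
$-\partial_tU_0=2\kappa U_0/(\theta^2+\kappa^2)$ at $t=0$. Let $U=\xi U_0$,
where $\xi$ is a fixed smooth cutoff, equal to one near the origin and
supported in $\theta^2+t^2<1$. Integration by parts gives
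\[
\mathcal E_0[U]-2\kappa\mathcal N[U]=\iint\left(U_0^2|\nabla\xi|^2+WU^2\right)
+2\kappa\int\left(\frac{1}{\theta^2+\kappa^2}-\frac1y\right)U^2 .
\]
The last bracket is bounded on the support of $\xi$, and $\int U^2=O(1/\kappa)$.
So, as $\kappa\to0$, the right side is
$\frac\pi4(3\eta-1)\log(1/\kappa)+O(1)<0$. Hence $g_{0,0}(\kappa)<2\kappa$ for
small $\kappa$. This says that $E(1s)<-m\alpha^2/2\hbar^2$ for all sufficiently
small $r_0$. In three dimensions, therefore, Eq.~(\ref{chain}) holds for all
$N$ and all couplings if and only if $\beta'\leq2\beta$.

Finally, we construct exact eigenvalues and eigenfunctions, for any $\beta$ and
$\beta'$. We make the recurrence of \cite{benczik} terminate, in the manner of
the isolated solutions of Judd \cite{judd}. Fix an integer $J\geq1$, put
$\sigma_j=\rho_J/\rho_j-1$, and consider the $J\times J$ matrix
\begin{equation}
K_{ij}=\sqrt{\sigma_i\sigma_j}\,\langle\varphi_i,\cos^2\theta\,\varphi_j\rangle,
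\qquad0\leq i,j<J .
\end{equation}
It is positive definite and tridiagonal, with nonzero entries next to the
diagonal. So it has simple eigenvalues $\mu_0>\dots>\mu_{J-1}>0$, with
eigenvectors $e^{(n)}$. Choose $g=\rho_J/\mu_n$ and $\kappa^2=1+1/\mu_n$. Then
$y-gR^{-1}=\sec^2\theta-B$, where $B\varphi_j=(\sigma_j/\mu_n)\varphi_j$. The
function
\begin{equation}
\Psi=\cos^2\theta\sum_{j=0}^{J-1}\sqrt{\sigma_j}\,e^{(n)}_j\varphi_j \label{Psi}
\end{equation}
lies in the span of $\varphi_0,\dots,\varphi_J$. Since $\sigma_J=0$, the
equation $Ke^{(n)}=\mu_ne^{(n)}$ is precisely $B\Psi=\sec^2\theta\,\Psi$. So
$\Psi$ is a bound state.

To identify its radial number, write $B=B_+-B_-$, where $B_+$ is supported on
$j<J$ and $B_-$ on $j>J$. Tridiagonality gives $B_-\cos^2\theta\,B_+^{1/2}=0$.
The Birman--Schwinger operator $B_+^{1/2}(\sec^2\theta+B_-)^{-1}B_+^{1/2}$
therefore reduces to $K/\mu_n$, which has exactly $n$ eigenvalues above one. We
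conclude that for every $J>n$
\begin{equation}
E_{n,l}=-\frac{1+1/\mu_n}{2m(\beta+\beta')}\qquad\text{when}\qquad
\frac{2m\alpha r_0}{\hbar^2}=\frac{\rho_J}{\mu_n}, \label{exact}
\end{equation}
with the eigenfunction (\ref{Psi}). Different $J$ give different couplings,
because $\rho_J=g/(\kappa^2-1)$. For $J=1$,
\[
\mu_0=\left(\frac{\rho_1}{\rho_0}-1\right)\frac{a+1/2}{k+a+1},\qquad
\Psi\propto\sin^k\theta\cos^{a+2}\theta .
\]
For example, $D=3$, $\beta'=0$ and $l=0$ give $a=2$, $\rho_0=3$, $\rho_1=5$ and
$\mu_0=5/12$. When $\hbar\sqrt\beta$ equals six Bohr radii, the ground state is
thus exactly $\Psi\propto\sin\theta\cos^4\theta$, with $E=-17/(10m\beta)$. All
these solutions have $g>\rho_0$, so they lie outside the perturbative regime.

\section{Conclusion}

We have determined the order of the levels within every shell of the Coulomb
problem with minimal length in $D\geq3$ dimensions, keeping the exact algebra
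and the exact operator $1/|X|$. For $\beta'\leq2\beta$ the accidental
degeneracy is removed completely. The energy decreases strictly with the
angular momentum, and the whole shell lies above the explicit bound
(\ref{bound}), hence above the Bohr level. In three dimensions the combined
statement is false for every $\beta'>2\beta$. Each level also has an elementary
eigenfunction at infinitely many couplings. We have not found a closed formula
for the levels at a general coupling. The order of the levels for
$\beta'>2\beta$, and the two dimensional problem, remain open.

\end{document}
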